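\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[margin=0.96in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=red}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\dx}[1]{\mathop{}\!\mathrm{d}#1}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{\bf Remark}
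\newtheorem{definition}[theorem]{\bf Definition}

\title[Incompressible limit: a short proof]{A short proof of the incompressible limit for a two-species Brinkman model with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\k{e}biec, Neumann and Schmidtchen on the incompressible limit of a two-species tissue growth model with Brinkman's law and an external drift, in any dimension and for unbounded initial data. The starting point is that every weak solution with stiffness exponent $k$ satisfies $p_k(t)\leq p_L+1/(\alpha kt)$, where $p_L$ and $\alpha$ depend only on the drift and the growth rates. After time $1/k$ the velocity is therefore uniformly log-Lipschitz, and compactness of the densities follows by comparing two solutions of an ordinary differential equation. A monotonicity argument then gives strong convergence of the pressure. The proof needs no Bresch--Jabin functional, no kinetic formulation, and no estimate on the time derivative of the pressure. It applies to all weak solutions and dispenses with the hypotheses on the initial supports and on higher derivatives of the drift.
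\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with two cell populations, of densities $n^{(1)},n^{(2)}\geq0$, which evolve on $(0,T)\times\Rd$, $d\geq1$, according to
\begin{subequations}\label{eq:system}
\begin{align}
  \partial_t n^{(i)} &= \nabla\cdot\big(n^{(i)}\nabla (W+V)\big)+n^{(i)}G^{(i)}(p),\qquad i=1,2, \label{eq:balance}\\
  -\nu\Delta W+W&=p,\qquad p=n^k,\qquad n=n^{(1)}+n^{(2)}. \label{eq:brinkman}
\end{align}
\end{subequations}
The viscosity $\nu>0$, the drift potential $V$ and the growth rates $G^{(i)}$ are given. In the incompressible, or stiff, limit $k\to\infty$, the power law for the pressure turns into the constraint
$$
  0\leq n_\infty\leq 1,\qquad p_\infty\geq0,\qquad p_\infty(1-n_\infty)=0.
$$
The limit density no longer determines the limit pressure. Since the growth terms are nonlinear, strong convergence of the pressure has to be proved separately, and our aim is to do so by elementary means.

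\medskip
\textbf{Historical background.}
For Darcy's law, $\nu=0$, the stiff limit with growth goes back to Perthame, Quir\'os and V\'azquez \cite{PQV}. Later proofs obtain strong convergence by comparing an energy identity with its counterpart for the weak limit, see for instance \cite{LX}. Arguments of this kind also cover the joint limit $\nu\to0$, $k\to\infty$, cf.\ \cite{DJK,LL}. In all these cases the limit pressure belongs to $H^1$ in space.

\medskip
\textbf{The Brinkman system.}
For fixed $\nu>0$ the limit pressure may jump. Perthame and Vauchelet \cite{PV} treated one species with well-prepared data through a kinetic formulation, and Kim and Turanova \cite{KT} proved locally uniform convergence using viscosity solutions. For two species, the limit was obtained in one dimension from $BV$ bounds \cite{DS}. It was extended to any dimension in \cite{DPSV} by combining the kinetic formulation with the compactness method of Ben Belgacem, Bresch and Jabin \cite{BBJ,BJ}.

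The most general result we know is due to D\k{e}biec, Neumann and Schmidtchen \cite{DNS}, who allow for a drift and for data that are neither bounded nor well prepared. They propagate a Bresch--Jabin functional with weights built from a maximal function, remove the weights, and extract spatial compactness of the pressure from the dissipation. Compactness in time comes from two $L^1$-estimates for the material derivative of the pressure. These require third derivatives of $V$ and initial supports of finite measure.

\subsection{Our contributions}
We prove the main theorem of \cite{DNS} without any of these steps, and under fewer hypotheses.

\begin{assumption}\label{ass}
The drift and the growth rates satisfy
\begin{itemize}
  \item $\nabla V,\ \Delta V\in L^\infty((0,T)\times\Rd)$;
  \item $G^{(i)}\in C^1([0,\infty))$, $\partial_pG^{(i)}\leq-\alpha$ and $|G^{(i)}(p)|\leq\Gamma(1+p^s)$, for some $\alpha,\Gamma>0$ and $s\geq1$.
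\end{itemize}
We fix any $p_L>0$ such that
\begin{equation}\label{eq:pL}
  \norm{\Delta V}_{L^\infty}+G^{(i)}(p_L)\leq0,\qquad i=1,2.
\end{equation}
\end{assumption}

This assumption is in force throughout. We denote by $K$ the fundamental solution of $1-\nu\Delta$. It satisfies $K\geq0$, $\int K=1$, $\nabla K\in L^1(\Rd)$ and $\norm{K\star f}_{H^2}\leq C\norm{f}_{L^2}$.

\begin{definition}[Weak solutions]\label{def}
Let $k\geq2$. A pair of nonnegative functions $n^{(1)},n^{(2)}\in C([0,T];L^1(\Rd))$ is a weak solution of System~\eqref{eq:system} if $p=n^k\in L^\infty(0,T;L^{2s}(\Rd))$ and Eq.~\eqref{eq:balance} holds in distributions with $W=K\star p$. Values at $t=0$ carry the superscript ``in''.
\end{definition}

\subsubsection{Smoothing effect at finite stiffness}
\mbox{}\\
It is shown in \cite{DNS} that the limit pressure is bounded. Our first observation is that the pressure is already bounded before the limit.

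\begin{theorem}\label{thm:smoothing}
Every weak solution satisfies, for all $t\in(0,T]$,
$$
  \norm{p(t)}_{L^\infty(\Rd)}\leq p_L+\frac1{\alpha kt}.
$$
\end{theorem}

\subsubsection{Passage to the stiff limit}
\mbox{}\\
The main result reads as follows.

\begin{theorem}\label{thm:main}
For each integer $k\geq2$, let $(n_k^{(1)},n_k^{(2)})$ be a weak solution of System~\eqref{eq:system}. Suppose that
\begin{equation}\label{eq:data}
  n_k^{(i),\ini}\to n_\infty^{(i),\ini}\quad\text{in }L^1(\Rd),\qquad \sup_k\norm{p_k^{\ini}}_{L^{2s}(\Rd)}<\infty.
\end{equation}
Then there are nonnegative functions $n_\infty^{(i)},p_\infty\in L^\infty(0,T;L^1(\Rd)\cap L^\infty(\Rd))$, with $n_\infty^{(i)}\in C([0,T];L^q(\Rd))$ for all $q\in[1,\infty)$, such that, along a subsequence,
\begin{alignat*}{2}
  n_k^{(i)}&\to n_\infty^{(i)} &\quad&\text{in }C([0,T];L^1(\Rd)),\\
  p_k&\to p_\infty &&\text{in }(L^1\cap L^2)((0,T)\times\Rd),\\
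  W_k&\to W_\infty:=K\star p_\infty &&\text{in }L^2(0,T;H^2(\Rd)).
\end{alignat*}
The limit satisfies $n_\infty^{(i)}(0)=n_\infty^{(i),\ini}$, $-\nu\Delta W_\infty+W_\infty=p_\infty$, and
\begin{equation}\label{eq:limit}
  \partial_tn_\infty^{(i)}=\nabla\cdot\big(n_\infty^{(i)}\nabla(W_\infty+V)\big)+n_\infty^{(i)}G^{(i)}(p_\infty)
\end{equation}
in $L^2(0,T;H^{-1}(\Rd))$. Moreover, with $n_\infty=n_\infty^{(1)}+n_\infty^{(2)}$, we have almost everywhere
\begin{gather}
  0\leq n_\infty\leq1,\qquad 0\leq p_\infty\leq p_L,\qquad p_\infty(1-n_\infty)=0,\label{eq:graph}\\
  p_\infty\Big(W_\infty-p_\infty+\nu\Delta V+\nu n_\infty^{(1)}G^{(1)}(p_\infty)+\nu n_\infty^{(2)}G^{(2)}(p_\infty)\Big)=0.\label{eq:compl}
\end{gather}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorems 1.3 and 1.4]{DNS}. Indeed, the solutions considered there satisfy Definition~\ref{def}, and their initial pressures are bounded in $L^1\cap L^{\mathfrak q}$ for some $\mathfrak q>2s$, hence in $L^{2s}$. We do not use the conditions imposed there on $\nabla\Delta V$, on $\partial_t\Delta V$, on the $H^1$-norm of $\nabla V$ and on the initial supports, nor the dimension-dependent integrability of the data. Existence for fixed $k$ is a separate result of \cite{DNS}, which we neither reprove nor use: our theorem holds for any family of weak solutions, however constructed.
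\end{remark}

\subsubsection{The method and its origins}
\mbox{}\\
The proof has three steps. Apart from textbook analysis, the only result it quotes is the commutator lemma of DiPerna and Lions \cite{DL}.

In Section~\ref{sec:layer} we prove Theorem~\ref{thm:smoothing} and check that the densities barely move during $[0,1/k]$. This reduces the problem to bounded pressures. The maximum principle with a constant barrier is well known for this model, cf.\ \cite{PV,DS,LL}. We let the barrier start from $+\infty$, as is customary for equations with superlinear absorption. A related logistic inequality serves in \cite{DNS} to propagate $L^q$-norms.

In Section~\ref{sec:densities} we compare the densities along two nearby characteristics. As in the work of Yudovich \cite{Yu}, the velocity is log-Lipschitz and its flow is H\"older continuous. The stiff terms drop out when the difference of the total densities is added to the differences of the two species. This cancellation is taken from the $BV$ estimate of \cite{DS} and is also central to \cite{DNS}; here it is applied to an ordinary differential equation. For a Lagrangian treatment of the related compressible Stokes system, see \cite{Sz}.

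In Section~\ref{sec:stiff} we test the equation with powers $n_k^m$ of the density. Taking $m=k$, and alternatively letting first $k$ and then $m$ tend to infinity, gives the two relations needed for a monotonicity argument in the style of Minty \cite{Mi}. The use of high powers to identify the equation on $\{n_\infty=1\}$ comes from Lions and Masmoudi \cite{LM}. Strict monotonicity of the growth rates is used in a similar way in \cite{LL}, in the regime $\nu\to0$.

\section{Reduction to bounded pressures}\label{sec:layer}
In this section we omit the index $k$ where no confusion can arise.

\subsection{The chain rule}
We write
$$
  u:=-\nabla(W+V),\qquad S:=n^{(1)}G^{(1)}(p)+n^{(2)}G^{(2)}(p),
$$
and define the material derivative of a function $f$ as the distribution
$$
  \Dt f:=\partial_tf+\nabla\cdot(fu)-f\,\nabla\cdot u.
$$
Then Eq.~\eqref{eq:balance} becomes
\begin{equation}\label{eq:material}
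  \Dt n^{(i)}=n^{(i)}\big(\Delta(W+V)+G^{(i)}(p)\big),\qquad \Dt n=n\,\Delta(W+V)+S.
\end{equation}
We have $n^q\leq n+p^{2s}$ for $1\leq q\leq 2sk$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:bounds}
  \norm{n}_{L^1\cap L^4}+\norm{p}_{L^1\cap L^{2s}}+\norm{W}_{H^2}+\norm{nu}_{L^1}+\norm{n^{(i)}G^{(i)}(p)}_{L^1}\leq C_*
\end{equation}
for a.e.\ $t$, where $C_*$ depends on $k$ and on the solution only through $\norm{n}_{L^\infty(0,T;L^1)}$ and $\norm{p}_{L^\infty(0,T;L^{2s})}$. By Fatou's lemma, the bound on $n$ holds for every $t$, so that $n^{(i)}\in C([0,T];L^2(\Rd))$ by interpolation. Interior elliptic regularity for $V$ shows that $u\in L^\infty(0,T;H^1_{\rm loc}(\Rd))$.

Let $\rho_\eps$ be a standard mollifier in space, supported in $B_\eps$. We use the following form of \cite[Lemma II.1]{DL}.

\begin{lemma}[Commutator lemma]\label{lem:DL}
Let $I$ be a bounded interval, $u\in L^1(I;H^1_{\rm loc}(\Rd))$ and $f\in L^\infty(I;L^2_{\rm loc}(\Rd))$. If $\Dt f\in L^1(I;L^1_{\rm loc}(\Rd))$, then $\Dt(\rho_\eps\star f)\to\Dt f$ in $L^1(I;L^1_{\rm loc}(\Rd))$ as $\eps\to0$.
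\end{lemma}

For such $f$, applying the usual chain rule to $\rho_\eps\star f$ and letting $\eps\to0$ yields
\begin{equation}\label{eq:chain}
  \Dt\beta(f)=\beta'(f)\,\Dt f
\end{equation}
for all $\beta\in C^1(\R)$ with bounded derivative, and hence for all $\beta\in C^1(\R)$ if $f$ is bounded. By approximation, Eq.~\eqref{eq:chain} also holds for $\beta(z)=z_+$, with $\beta'=\mathbf 1_{(0,\infty)}$.

\subsection{Smoothing effect}

\begin{lemma}[Barriers]\label{lem:barrier}
Let $b\in C^1((0,T])$ satisfy $b\geq p_L$ and $b'\geq-\alpha k\,b\,(b-p_L)$, and set $c=b^{1/k}$. Then $t\mapsto\int_\Rd(n(t)-c(t))_+\dx x$ is nonincreasing on $(0,T]$.
\end{lemma}

\begin{proof}
Let $A(t)=\{n(t)>c(t)\}=\{p(t)>b(t)\}$, a set of measure at most $C_*/c(t)$. The chain rule for $f=n-c$ gives
$$
  \partial_t(n-c)_++\nabla\cdot\big((n-c)_+u\big)=\mathbf 1_A\,\big(c\,\Delta W+c\,\Delta V+S-c'\big).
$$
The flux and the right-hand side are integrable by Eq.~\eqref{eq:bounds}. Hence
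\begin{equation}\label{eq:barrier}
  \ddt\int_\Rd(n-c)_+\dx x=\frac c\nu\int_A(W-p)\dx x+\int_A(c\,\Delta V+S-c')\dx x.
\end{equation}
Since $K$ is a probability density, we have $W-b\leq K\star(p-b)_+$, and therefore
$$
  \int_A(W-b)\dx x\leq\int_\Rd(p-b)_+\dx x=\int_A(p-b)\dx x.
$$
Thus the first term on the right of Eq.~\eqref{eq:barrier} is nonpositive. On $A$, Eq.~\eqref{eq:pL} gives $G^{(i)}(p)\leq-\norm{\Delta V}_{L^\infty}-\alpha(b-p_L)\leq0$. As $n>c$ there, we obtain
$$
  c\,\Delta V+S\leq-\alpha c\,(b-p_L)\leq\frac{c\,b'}{k\,b}=c',
$$
so the second term is nonpositive too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
The function $b(t)=p_L+1/(\alpha kt)$ is admissible in Lemma~\ref{lem:barrier}, because $b'=-\alpha k(b-p_L)^2$. As $t\to0$ we have $c(t)\to\infty$, whence
$$
  \int_\Rd(n(t)-c(t))_+\dx x\leq\frac{\norm{n(t)}_{L^2}^2}{c(t)}\to0.
$$
Being nonnegative and nonincreasing, this integral vanishes for all $t\in(0,T]$.
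\end{proof}

\subsection{A priori estimates}
From now on we work under the hypotheses of Theorem~\ref{thm:main}, with $k>1/T$. All constants are independent of $k$.

\begin{lemma}[Uniform bounds and tightness]\label{lem:apriori}
Estimate~\eqref{eq:bounds} holds uniformly in $k$. Moreover,
\begin{gather}
  \abs*{\int_\Rd\big(n_k^{(i)}(t)-n_k^{(i)}(t')\big)\varphi\dx x}\leq C|t-t'|\,\norm{\varphi}_{W^{1,\infty}}\quad\text{for all }\varphi\in C_c^\infty(\Rd),\label{eq:time}\\
  \lim_{R\to\infty}\ \sup_k\ \sup_{0\leq t\leq T}\int_{|x|>R}n_k(t)\dx x=0.\label{eq:tight}
\end{gather}
\end{lemma}

\begin{proof}
Let $0\leq\psi\leq1$ be smooth with bounded gradient. Since $S\leq Cn$, testing Eq.~\eqref{eq:balance} with $\psi$ and using Gronwall's lemma gives
\begin{equation}\label{eq:mass}
  \int_\Rd n(t)\psi\dx x\leq C\int_\Rd n^{\ini}\psi\dx x+C\norm{\nabla\psi}_{L^\infty}\norm{nu}_{L^\infty(0,T;L^1)}.
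\end{equation}
The choice $\psi=1$ bounds the mass.

Next, Lemma~\ref{lem:barrier} with constant $b$ shows that $\int(n(t)-c)_+\leq\int(n^{\ini}-c)_+$ for every $c\geq n_L:=p_L^{1/k}$. The convex function $\beta(z)=(z^k-p_L)_+^{2s}$, $z\geq0$, can be written as $\beta(z)=\int_{n_L}^\infty(z-c)_+\beta''(c)\dx c$. Integrating against $\beta''(c)\dx c$, we find
$$
  \norm{(p(t)-p_L)_+}_{L^{2s}}\leq\norm{p^{\ini}}_{L^{2s}}\leq C.
$$
The remaining part of the pressure, $\min(p,p_L)$, is bounded both by $p_L$ and by $\max(1,p_L)\,n$. Hence $p$ is bounded in $L^\infty(0,T;L^{2s})$, and Eq.~\eqref{eq:bounds} is uniform in $k$.

Now Eq.~\eqref{eq:time} follows directly from Eq.~\eqref{eq:balance}. For Eq.~\eqref{eq:tight}, use Eq.~\eqref{eq:mass} with $\psi=0$ on $B_{R/2}$, $\psi=1$ outside $B_R$ and $|\nabla\psi|\leq C/R$, and recall that the initial data converge in $L^1$.
\end{proof}

\begin{lemma}[Initial layer]\label{lem:layer}
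As $k\to\infty$,
$$
  \eta_k:=\sum_{i=1}^2\ \sup_{0\leq t\leq1/k}\norm{n_k^{(i)}(t)-n_\infty^{(i),\ini}}_{L^1(\Rd)}\to0.
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:smoothing}, the densities are bounded away from $t=0$, so we may take $\beta(z)=z^2$ in Eq.~\eqref{eq:chain}. Using $\nu\Delta W\leq W$, we get
$$
  \ddt\norm{n^{(i)}}_{L^2}^2=\int_\Rd|n^{(i)}|^2\big(\Delta(W+V)+2G^{(i)}(p)\big)\dx x\leq\frac1\nu\norm{n}_{L^4}^2\norm{W}_{L^2}+C\norm{n}_{L^2}^2\leq C.
$$
Let $t_k\in[0,1/k]$ be arbitrary. By continuity in $L^2$,
$$
  \norm{n_k^{(i)}(t_k)}_{L^2}^2\leq\norm{n_k^{(i),\ini}}_{L^2}^2+C/k\to\norm{n_\infty^{(i),\ini}}_{L^2}^2,
$$
since the data converge in $L^1$ and are bounded in $L^4$. On the other hand, $n_k^{(i)}(t_k)\rightharpoonup n_\infty^{(i),\ini}$ weakly in $L^2$ by Eq.~\eqref{eq:time}. The convergence is therefore strong in $L^2$, and by Eq.~\eqref{eq:tight} also in $L^1$.
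\end{proof}

\section{Compactness of the densities}\label{sec:densities}
Set $M:=\max(1,p_L+1/\alpha)$. By Theorem~\ref{thm:smoothing}, on $[1/k,T]\times\Rd$ we have
\begin{equation}\label{eq:Linfty}
  p_k,\,W_k\leq M,\qquad n_k\leq M^{1/k},\qquad p_k\leq Mn_k,\qquad |\nabla W_k|+|u_k|+|\nabla\cdot u_k|\leq C.
\end{equation}
Using Brinkman's law, we split the rate in Eq.~\eqref{eq:material} as
\begin{equation}\label{eq:split}
  \Dt n_k^{(i)}=n_k^{(i)}\big(F_k+g_k^{(i)}(n_k)\big),\qquad F_k:=\frac{W_k}\nu+\Delta V,\qquad g_k^{(i)}(z):=G^{(i)}(z^k)-\frac{z^k}\nu.
\end{equation}
For $t\geq1/k$, the forcing $F_k$ is the sum of a fixed function and a function that is uniformly Lipschitz in space. The stiff part $g_k^{(i)}$ is decreasing.

\subsection{Comparison along characteristics}
The first lemma collects classical properties of log-Lipschitz flows. It is proved in Appendix~\ref{app}.

\begin{lemma}[Characteristics]\label{lem:flow}
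Fix $k$ and $t\in[1/k,T]$. For every $x\in\Rd$, the problem
$$
  \partial_\tau X_\tau(x)=u_k(\tau,X_\tau(x)),\quad\tau\in[1/k,t],\qquad X_t(x)=x,
$$
has a unique Lipschitz solution. There are $C>0$ and $\theta\in(0,1)$, independent of $k$, $t$ and $\tau$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
  \item $|X_\tau(x)-x|\leq C$, and $|X_\tau(x)-X_\tau(y)|\leq|x-y|^\theta$ whenever $|x-y|^\theta<1/2$.
  \item $\int_\Rd f(X_\tau(x))\dx x\leq C\int_\Rd f\dx x$ for all measurable $f\geq0$.
  \item For a.e.\ $x$ there are Lipschitz functions $a^{(1)},a^{(2)}\geq0$ on $[1/k,t]$ such that $a^{(i)}(\tau)=n_k^{(i)}(\tau,X_\tau(x))$ at both endpoints and for a.e.\ $\tau$. They solve
  $$
    \dot a^{(i)}=a^{(i)}\big(F_k(\tau,X_\tau(x))+g_k^{(i)}(a^{(1)}+a^{(2)})\big).
  $$
\end{enumerate}
\end{lemma}

Although the Lipschitz constant of $g_k^{(i)}$ grows with $k$, this system of ordinary differential equations is stable uniformly in $k$.

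\begin{lemma}[Stability]\label{lem:ode}
Let $g^{(1)},g^{(2)}$ be nonincreasing, and let $a^{(i)},\tilde a^{(i)}\geq0$ be Lipschitz solutions of
$$
  \dot a^{(i)}=a^{(i)}\big(F+g^{(i)}(a)\big),\qquad \dot{\tilde a}^{(i)}=\tilde a^{(i)}\big(\tilde F+g^{(i)}(\tilde a)\big),\qquad i=1,2,
$$
where $a=a^{(1)}+a^{(2)}$ and $\tilde a=\tilde a^{(1)}+\tilde a^{(2)}$. If $|F+g^{(i)}(a)|\leq L$ and $\tilde a\leq L$, then
$$
  E:=|a^{(1)}-\tilde a^{(1)}|+|a^{(2)}-\tilde a^{(2)}|+|a-\tilde a|
$$
satisfies $\dot E\leq2L\,(E+|F-\tilde F|)$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\delta_i=a^{(i)}-\tilde a^{(i)}$, $\sigma_i=\sign\delta_i$ and $\sigma=\sign(a-\tilde a)$. Then $\dot E=\sum_i(\sigma_i+\sigma)\dot\delta_i$ almost everywhere, and
$$
  \dot\delta_i=\delta_i\big(F+g^{(i)}(a)\big)+\tilde a^{(i)}(F-\tilde F)+e_i,\qquad e_i:=\tilde a^{(i)}\big(g^{(i)}(a)-g^{(i)}(\tilde a)\big).
$$
Monotonicity gives $\sigma e_i=-|e_i|$, so that $(\sigma_i+\sigma)e_i\leq0$. The other terms contribute at most $2LE+2L|F-\tilde F|$.
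\end{proof}

\subsection{Propagation of compactness}

\begin{proposition}\label{prop:densities}
The sequences $(n_k^{(i)})_k$ are relatively compact in $C([0,T];L^1(\Rd))$.
\end{proposition}

\begin{proof}
\underline{Translations in space.}
Fix $R>0$, $t\in[1/k,T]$ and $h\in\Rd$ with $|h|^\theta<1/2$. Set
$$
  J_\tau[f]:=\int_{B_R}\big|f(X_\tau(x+h))-f(X_\tau(x))\big|\dx x.
$$
We apply Lemma~\ref{lem:ode} along the characteristics ending at $x$ and at $x+h$; by Eq.~\eqref{eq:Linfty}, $L$ can be chosen independently of $k$. Gronwall's lemma and integration over $x\in B_R$ give
\begin{equation}\label{eq:gronwall}
  \norm{n_k^{(i)}(t,\cdot+h)-n_k^{(i)}(t)}_{L^1(B_R)}\leq C\sum_{j=1}^2J_{1/k}\big[n_k^{(j)}(1/k)\big]+C\int_{1/k}^tJ_\tau[F_k(\tau)]\dx\tau.
\end{equation}
By Lemma~\ref{lem:flow}\,(i) and (ii), there is $R'=R+C$ such that, for any Lipschitz function $\phi$,
$$
  J_\tau[f]\leq J_\tau[f-\phi]+J_\tau[\phi]\leq C\norm{f-\phi}_{L^1(B_{R'})}+|B_R|\,\norm{\nabla\phi}_{L^\infty}|h|^\theta.
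$$
We take $\phi=\rho_\eps\star n_\infty^{(j),\ini}$ in the first term on the right of Eq.~\eqref{eq:gronwall}, and $\phi=W_k(\tau)/\nu+\rho_\eps\star\Delta V(\tau)$ in the second. This yields
\begin{equation}\label{eq:translations}
  \norm{n_k^{(i)}(t,\cdot+h)-n_k^{(i)}(t)}_{L^1(B_R)}\leq C\eta_k+C\omega_R(\eps)+C_{R,\eps}|h|^\theta,
\end{equation}
where
$$
  \omega_R(\eps):=\sum_{j=1}^2\norm{n_\infty^{(j),\ini}-\rho_\eps\star n_\infty^{(j),\ini}}_{L^1(\Rd)}+\norm{\Delta V-\rho_\eps\star\Delta V}_{L^1((0,T)\times B_{R'})}
$$
tends to zero with $\eps$. For $t\leq1/k$, Eq.~\eqref{eq:translations} follows directly from the definition of $\eta_k$ and the triangle inequality.

\medskip
\underline{Conclusion.}
Average Eq.~\eqref{eq:translations} against $\rho_\delta(h)$, and let $k\to\infty$, $\delta\to0$ and $\eps\to0$, in this order. By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:approx}
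  \lim_{\delta\to0}\ \limsup_{k\to\infty}\ \sup_{0\leq t\leq T}\norm{n_k^{(i)}(t)-\rho_\delta\star n_k^{(i)}(t)}_{L^1(B_R)}=0.
\end{equation}
For fixed $\delta$, the functions $\rho_\delta\star n_k^{(i)}$ are bounded and Lipschitz on $[0,T]\times\Rd$, uniformly in $k$, by the mass bound and Eq.~\eqref{eq:time}. The Arzel\`a--Ascoli theorem and a diagonal argument extract from any subsequence a further one along which they converge locally uniformly, for each $\delta=1,\frac12,\frac13,\dots$ By Eq.~\eqref{eq:approx}, $n_k^{(i)}$ is then Cauchy in $C([0,T];L^1(B_R))$ for every $R$. By Eq.~\eqref{eq:tight}, it is Cauchy in $C([0,T];L^1(\Rd))$.
\end{proof}

\section{Stiff limit}\label{sec:stiff}
Write $\Omega_\tau:=(\tau,T)\times\Rd$. By Proposition~\ref{prop:densities} and Lemma~\ref{lem:apriori}, we may pass to a subsequence such that
$$
  n_k^{(i)}\to n_\infty^{(i)}\quad\text{in }C([0,T];L^1(\Rd)\cap L^2(\Rd)),\qquad p_k\rightharpoonup p_\infty\quad\text{weakly in }L^2(\Omega_0).
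$$
We set $W_\infty=K\star p_\infty$. Below, $\tau\in(0,T)$ is arbitrary and $k\geq1/\tau$, so that Eq.~\eqref{eq:Linfty} holds on $\Omega_\tau$.

\subsection{Limit passage}

\begin{lemma}[Graph relation]\label{lem:graph}
We have $p_k(1-n_k)\to0$ in $L^1(\Omega_\tau)$, and Eq.~\eqref{eq:graph} holds.
\end{lemma}

\begin{proof}
The bounds on $n_\infty$ and $p_\infty$ follow from Theorem~\ref{thm:smoothing}. Since $kz^{k-1}(1-z)\leq1$ for $0\leq z\leq1$, and $k(z-1)\leq z^k$ for $z\geq1$, we have
$$
  p_k|1-n_k|\leq\frac{M^2}k\,n_k\quad\text{on }\Omega_\tau.
$$
This proves the first claim. As $n_k$ converges strongly and $p_k$ weakly in $L^2$, it follows that $p_\infty(1-n_\infty)=0$.
\end{proof}

Consider now the material derivative of the total density,
$$
  Z_k:=\Dt n_k=n_k\,\Delta(W_k+V)+\sum_{i=1}^2n_k^{(i)}G^{(i)}(p_k),
$$
which is bounded in $L^\infty(\Omega_\tau)$. The next lemma replaces all estimates on $\partial_tp_k$.

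\begin{lemma}[Orthogonality]\label{lem:orth}
Both $p_kZ_k$ and $p_\infty Z_k$ tend to zero in $\mathcal D'(\Omega_\tau)$, and
\begin{equation}\label{eq:orth}
  \int_{\Omega_\tau}(p_k-p_\infty)Z_k\dx x\dx t\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq m\leq k$. On $\Omega_\tau$ we have $n_k^{m+1}\leq M^2$ and, by Eq.~\eqref{eq:chain}, $\Dt n_k^{m+1}=(m+1)n_k^mZ_k$. Hence, for $\varphi\in C_c^\infty(\Omega_\tau)$,
\begin{equation}\label{eq:powers}
  \abs*{\int_{\Omega_\tau}\varphi\,n_k^mZ_k\dx x\dx t}=\frac1{m+1}\abs*{\int_{\Omega_\tau}n_k^{m+1}\big(\partial_t\varphi+\nabla\cdot(\varphi u_k)\big)\dx x\dx t}\leq\frac{C_\varphi}{m},
\end{equation}
with $C_\varphi$ independent of $m$ and $k$. The choice $m=k$ shows that $p_kZ_k\to0$ in distributions.

Next, let $Z$ be the weak-$*$ limit in $L^\infty(\Omega_\tau)$ of any subsequence of $(Z_k)_k$. For fixed $m$ we have $n_k^m\to n_\infty^m$ in $L^1(\Omega_\tau)$, so Eq.~\eqref{eq:powers} gives $|\int\varphi\,n_\infty^mZ|\leq C_\varphi/m$. Letting $m\to\infty$, we find by dominated convergence that $Z=0$ a.e.\ on $\{n_\infty=1\}$. Since $p_\infty$ vanishes outside this set, $p_\infty Z=0$. As this holds for every such $Z$, we conclude that $p_\infty Z_k\to0$ in distributions.

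Finally, $|(p_k-p_\infty)Z_k|\leq C(n_k+n_\infty)$ on $\Omega_\tau$. For a test function $0\leq\varphi\leq1$, we therefore have
$$
  \limsup_{k\to\infty}\abs*{\int_{\Omega_\tau}(p_k-p_\infty)Z_k\dx x\dx t}\leq 2C\int_{\Omega_\tau}(1-\varphi)\,n_\infty\dx x\dx t.
$$
Letting $\varphi\uparrow1$ proves Eq.~\eqref{eq:orth}.
\end{proof}

\begin{proposition}[Strong convergence of the pressure]\label{prop:pressure}
We have $p_k\to p_\infty$ in $L^1(\Omega_0)\cap L^2(\Omega_0)$.
\end{proposition}

\begin{proof}
Set $q_k:=p_k-p_\infty$. Then $q_k\rightharpoonup0$ in $L^2$, $|q_k|\leq M$ on $\Omega_\tau$, and by Lemma~\ref{lem:graph},
\begin{equation}\label{eq:saturated}
  (1-n_k)q_k=(1-n_k)p_k+(n_k-n_\infty)p_\infty\to0\quad\text{in }L^1(\Omega_\tau).
\end{equation}
Let $Y_k$ be the expression obtained from $Z_k$ by replacing the pressure with its weak limit,
$$
  Y_k:=n_k\,\Delta(W_\infty+V)+\sum_{i=1}^2n_k^{(i)}G^{(i)}(p_\infty).
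$$
It converges strongly in $L^2(\Omega_\tau)$, because the densities do and their coefficients are fixed bounded functions. Together with Eq.~\eqref{eq:orth}, this gives $\int_{\Omega_\tau}q_k(Y_k-Z_k)\to0$. By Brinkman's law and $\partial_pG^{(i)}\leq-\alpha$,
\begin{align*}
  q_k(Y_k-Z_k)&=\frac{n_kq_k}\nu\,(q_k-K\star q_k)+\sum_{i=1}^2n_k^{(i)}q_k\big(G^{(i)}(p_\infty)-G^{(i)}(p_k)\big)\\
  &\geq n_kq_k\Big[\frac1\nu(q_k-K\star q_k)+\alpha q_k\Big].
\end{align*}
The bracket is uniformly bounded on $\Omega_\tau$. By Eq.~\eqref{eq:saturated}, we may thus replace the factor $n_kq_k$ with $q_k$ upon integration, and we obtain
$$
  \limsup_{k\to\infty}\left(\frac1\nu\int_{\Omega_\tau}q_k(q_k-K\star q_k)\dx x\dx t+\alpha\norm{q_k}_{L^2(\Omega_\tau)}^2\right)\leq0.
$$
The first term is nonnegative, since $\norm{K\star q_k}_{L^2}\leq\norm{q_k}_{L^2}$. Hence $q_k\to0$ in $L^2(\Omega_\tau)$. The convergence also holds in $L^1(\Omega_\tau)$, by $|q_k|\leq M(n_k+n_\infty)$ and Eq.~\eqref{eq:tight}. Finally, Lemma~\ref{lem:apriori} gives $\int_0^\tau\!\int_\Rd(|q_k|+q_k^2)\dx x\dx t\leq C\tau$, and $\tau$ is arbitrary.
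\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The convergence of the densities and of the pressure is given by Propositions~\ref{prop:densities} and~\ref{prop:pressure}. It implies that $W_k\to W_\infty$ in $L^2(0,T;H^2(\Rd))$ and that the initial data are attained. Lemma~\ref{lem:graph} gives Eq.~\eqref{eq:graph}. In particular, $n_\infty\leq1$ and $p_\infty\leq p_Ln_\infty$, so the stated regularity follows from $n_\infty^{(i)}\in C([0,T];L^1(\Rd))$.

Since $G^{(i)}$ is Lipschitz on $[0,M]$, the fluxes $n_k^{(i)}u_k$ and the growth terms $n_k^{(i)}G^{(i)}(p_k)$ converge in $L^2(\Omega_\tau)$ for every $\tau>0$. Thus Eq.~\eqref{eq:limit} holds in $\mathcal D'(\Omega_0)$. Its flux and growth term belong to $L^\infty(0,T;L^2(\Rd))$, so it holds in $L^2(0,T;H^{-1}(\Rd))$. Likewise, $Z_k$ converges in $L^2(\Omega_\tau)$, and Lemma~\ref{lem:orth} yields
$$
  p_\infty\Big(n_\infty\,\Delta(W_\infty+V)+\sum_{i=1}^2n_\infty^{(i)}G^{(i)}(p_\infty)\Big)=0\quad\text{a.e.\ in }\Omega_0.
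$$
As $p_\infty n_\infty=p_\infty$ and $\nu\Delta W_\infty=W_\infty-p_\infty$, this is the complementarity relation~\eqref{eq:compl}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:flow}}\label{app}
We omit the index $k$. After changing $u$ on a null set of times, we may assume that $u(\tau)$ is a gradient field obeying the bounds in Eq.~\eqref{eq:Linfty} for every $\tau\in[1/k,T]$.

\medskip
\textbf{Step 1 -- The flow and property (i).}
Since $u$ is a gradient, $\Delta u=\nabla(\nabla\cdot u)$. In terms of the heat semigroup, this gives
$$
  u=e^{\Delta}u-\int_0^1\nabla e^{\lambda\Delta}(\nabla\cdot u)\dx\lambda.
$$
We use $\norm{\nabla^je^{\lambda\Delta}f}_{L^\infty}\leq C\lambda^{-j/2}\norm{f}_{L^\infty}$ for $j=1,2$. For $r=|x-y|\leq1/2$, it follows that
$$
  |u(\tau,x)-u(\tau,y)|\leq Cr+C\int_0^1\min\big(\lambda^{-1/2},r\lambda^{-1}\big)\dx\lambda\leq\Lambda\,r\log\frac1r,
$$
with $\Lambda>0$ independent of $k$ and $\tau$. As $u$ is bounded and continuous in space, trajectories exist by Carath\'eodory's theorem, and $|X_\tau(x)-x|\leq C$. The distance $r(\tau)$ between two trajectories satisfies
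$$
  \Big|\frac{\mathrm d}{\mathrm d\tau}\log\log\frac1{r(\tau)}\Big|\leq\Lambda\qquad\text{as long as }0<r(\tau)<1/2.
$$
Hence distinct trajectories never meet, which proves uniqueness. Integrating the same inequality gives (i) with $\theta=e^{-\Lambda T}$.

\medskip
\textbf{Step 2 -- Property (ii).}
Let $X^\eps$ be the flow of $\rho_\eps\star u$. By Liouville's formula and the bound on $\nabla\cdot u$, the Jacobian of $X_\tau^\eps$ is at least $e^{-CT}$, so (ii) holds for $X^\eps$ uniformly in $\eps$. Since $\rho_\eps\star u\to u$ uniformly, the Arzel\`a--Ascoli theorem and uniqueness show that $X^\eps_\tau(x)\to X_\tau(x)$ for all $\tau$ and $x$. Fatou's lemma gives (ii) for continuous $f\geq0$. Thus the image of Lebesgue measure under $X_\tau$ is at most $C$ times Lebesgue measure, which is (ii).

\medskip
\textbf{Step 3 -- Property (iii).}
Let $f=n^{(i)}$ and $f_\eps=\rho_\eps\star f$. By Eqs.~\eqref{eq:balance} and~\eqref{eq:Linfty}, $f_\eps$ is Lipschitz on $[1/k,T]\times\Rd$. By (ii) and Fubini's theorem, it is differentiable at $(\lambda,X_\lambda(x))$ for a.e.\ $(\lambda,x)$. Hence, for a.e.\ $x$ and all $\tau$,
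$$
  f_\eps(\tau,X_\tau(x))=f_\eps(t,x)-\int_\tau^t(\Dt f_\eps)(\lambda,X_\lambda(x))\dx\lambda.
$$
For each fixed $\tau$, all three terms converge in $L^1_{\rm loc}(\Rd)$ as $\eps\to0$, by (i), (ii) and Lemma~\ref{lem:DL}. Thus, for every $\tau\in[1/k,t]$ and a.e.\ $x$,
$$
  f(\tau,X_\tau(x))=f(t,x)-\int_\tau^t(\Dt f)(\lambda,X_\lambda(x))\dx\lambda=:a^{(i)}(\tau).
$$
By Fubini's theorem, for a.e.\ $x$ this identity holds at both endpoints and for a.e.\ $\tau$. For a.e.\ $x$, the function $a^{(i)}$ is Lipschitz, because $\Dt f$ is bounded, and it is nonnegative by continuity. Its differential equation follows from Eq.~\eqref{eq:split}. \qed

\end{document}
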